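# A SHORT PROOF OF THE GENERAL LOWER BOUND FOR MIXING OF SINGLE-SITE DYNAMICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes and Sinclair showed that a reversible Markov chain which updates one random vertex of a bounded-degree graph at a time, by a local rule, needs $\Omega(n\log n)$ steps to mix, where $n$ is the number of vertices. We give a short, self-contained proof of this theorem in its full generality, allowing hard constraints and stationary distributions that are not Markov random fields. The proof tracks the Hamming distance from one suitably chosen configuration. It is carried out in discrete time and needs no percolation estimates, auxiliary dynamics or case analysis. It also improves the dependence of the bound on the maximum degree $\Delta$, from $1/(\Delta\log^2\Delta)$ to $1/\Delta$.

*Key words and phrases.* Glauber dynamics, mixing time, lower bounds, hard constraints.

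## 1. Introduction

The Glauber dynamics is a standard way to sample a random assignment of "spins" to the vertices, or "sites," of a graph. Each step selects a site at random and redraws its spin by a rule that looks only at that site and its neighbors. The rule is chosen to be reversible with respect to the target distribution. Some assignments may be forbidden outright, as with proper colorings and independent sets, and the system is then said to have *hard constraints*. For many models on $n$-vertex graphs of bounded degree, the dynamics is known to mix in $O(n\log n)$ steps; see, for example, [4, 10].

It takes about $n\ln n$ steps to select every site, so one expects these bounds to be of the right order. That observation is not a proof, however. On the graph with no edges, the lazy walk on $\{0,1\}^n$ mixes after about $\frac12 n\ln n$ steps, while many sites are still untouched [1, 5]. Dyer, Goldberg and Jerrum [7] obtained a lower bound of order $n\log n$ for colorings of a path, and Hayes and Sinclair [8] then proved one for every Glauber dynamics on every graph of bounded degree. Later, Ding and Peres [6] removed the dependence on the degree for the ferromagnetic Ising model. The appendix to the arXiv version of their paper gives a very short proof for that model, but it relies on monotonicity of the dynamics. We know of no proof of the general theorem other than the original one.

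That proof has several stages. After passing to continuous time, it selects many well-separated balls, compares the chain by disagreement percolation with a second chain confined to those balls, and analyzes the second chain by complete monotonicity and a Chernoff bound. Hard constraints require a further case distinction and two more percolation lemmas. In this paper we give a direct argument for the following explicit form of the theorem. (The terms are defined in Section 2.)

**Theorem 1.1.** *Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. Every nonredundant Glauber dynamics on $G$ satisfies*
$$\tau_{\rm mix}\ \ge\ \frac{n\ln(n/256)}{12\Delta}-1 .$$

This contains Theorem 1.1 of [8], whose proof gives a bound of order $n\log n/(\Delta\log^2\Delta)$. The continuous-time version of that theorem, and its extensions to block updates and nonuniform site selection, follow from the same argument.

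The proof uses one statistic, the Hamming distance $f$ from a configuration $o$. Let $D$ be the maximum value of $f$, and run the chain for $sn$ steps. For fixed $\Delta$, we establish three facts.

1. For a suitable $o$, there are two starting configurations for which the expected values of $f$ differ by at least $e^{-O(s)}D$.
2. From any starting configuration, the standard deviation of $f$ is at most $e^{O(s)}\sqrt n$.
3. If the chain has mixed, then $D\ge e^{-O(s)}n/8$.

Mixing forces the difference in the first fact to be at most four times the bound in the second. Hence $\sqrt n\le 16\,e^{O(s)}$, which is the theorem.

Several of the tools are familiar. Separating two distributions by the mean and variance of a statistic is standard [10, Chapter 7], and a statistic adapted to the starting configuration is used for the noisy voter model in [3]. The Jensen step in Lemma 3.1 is a discrete-time form of [8, Lemma 3.5]; see also [2, Chapter 3]. Lemma 3.2 is the usual passage from a coupling to a variance bound [6, 9, 11], applied to a coupling that may expand distances. The idea that reversibility limits how fast a region can freeze comes from [8, Lemma 3.4]. The simplification has two sources: we choose $o$ by averaging, and we handle hard constraints with a configuration farthest from $o$. All three lemmas are proved in full below.

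Section 2 fixes the setting. Section 3 proves the first two facts, and Section 4 proves the third and deduces the theorem. Section 5 treats the variations.

## 2. Preliminaries

### 2.1. Glauber dynamics

We use the framework of [8]. Let $G=(V,E)$ have $n$ sites and maximum degree at most $\Delta$, where $\Delta\ge2$. Write $N[v]$ for the set consisting of $v$ and its neighbors. Let $Q$ be a finite set of spins, let $\Omega\subseteq Q^V$ be an arbitrary set of *feasible* configurations, and let $\pi$ be a strictly positive probability distribution on $\Omega$.

A *Glauber dynamics* is an irreducible, aperiodic Markov chain $(X_k)$ on $\Omega$ of the following form. From configuration $x$ it selects a uniformly random site $v$ and replaces $x(v)$ by a spin drawn from a distribution $\kappa_{x,v}$. Writing $P$ for the transition matrix, we require:

- *Locality:* $\kappa_{x,v}$ depends on $x$ only through the spins on $N[v]$.
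- *Reversibility:* $\pi(x)P(x,y)=\pi(y)P(y,x)$ for all $x,y\in\Omega$.

The dynamics is *nonredundant* if no site has the same spin in all feasible configurations. We assume this throughout.

With $\|\cdot\|$ denoting total variation distance, set
$$\delta(t)=\max_{x\in\Omega}\|P^t(x,\cdot)-\pi\|,\qquad \tau_{\rm mix}=\min\{t:\delta(t)\le 1/(2e)\}.$$
The function $\delta$ is nonincreasing.

### 2.2. Notation

We write $d(x,y)$ for the number of sites at which $x$ and $y$ differ, and $\operatorname{dist}$ for distance in $G$. A function $g:\Omega\to\mathbb R$ is *$L$-Lipschitz* if $|g(x)-g(y)|\le L\,d(x,y)$ for all $x,y\in\Omega$. A subscript $x$ indicates that $X_0=x$; thus $P^tg(x)=\mathbf E_x\,g(X_t)$.

In Sections 3 and 4 we assume $n\ge6$ and fix an *even* integer $t\ge0$. We put
$$s=t/n,\qquad \theta=(1-2/n)^t .$$
Since $\ln(1-2/n)\ge-2/(n-2)\ge-3/n$, we have $\theta\ge e^{-3s}$.

## 3. Basic ingredients

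We need a lower bound on how much the mean of our statistic depends on the starting point, and an upper bound on its variance. The first uses reversibility but not locality, and the second uses locality but not reversibility.

### 3.1. Choice of the statistic

**Lemma 3.1.** *There is a configuration $o\in\Omega$ such that $f=d(o,\cdot)$ and $D=\max_\Omega f$ satisfy*
$$\max_{x\in\Omega}P^tf(x)-P^tf(o)\ \ge\ \theta^2D .$$

*Proof.* Start the chain from $X_0\sim\pi$. Fix a site $v$ and a spin $a$. Let $g$ be the indicator of $\{x:x(v)=a\}$, and let $\mu$ be its mean under $\pi$. By stationarity, $g$ changes from $1$ to $0$ in the first step with the same probability, say $\phi$, as it changes from $0$ to $1$. Either change requires $v$ to be selected, so $\phi\le\min\{\mu,1-\mu\}/n\le2\mu(1-\mu)/n$. Hence
$$\operatorname{Cov}(g(X_0),g(X_1))=\mu(1-\mu)-\phi\ \ge\ (1-2/n)\operatorname{Var}_\pi g .$$
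As $P$ is self-adjoint on $L^2(\pi)$, expanding $g-\mu$ in eigenfunctions gives
$$\operatorname{Cov}(g(X_0),g(X_k))=(\operatorname{Var}_\pi g)\sum_i\alpha_i\lambda_i^k\qquad(k\ge0),$$
where the eigenvalues $\lambda_i$ are real and the $\alpha_i$ are nonnegative with sum $1$. Because $t$ is even, $\lambda\mapsto\lambda^t$ is convex, and Jensen's inequality yields
$$\operatorname{Cov}(g(X_0),g(X_t))\ \ge\ \theta\operatorname{Var}_\pi g. \tag{1}$$

Now sum (1) over all $v$ and $a$. If $Y\sim\pi$ is independent of $X_0$, the covariances sum to $\mathbf E\,d(X_0,Y)-\mathbf E\,d(X_0,X_t)$ and the variances sum to $\mathbf E\,d(X_0,Y)$. Therefore
$$\mathbf E\,d(X_0,X_t)\le(1-\theta)\,\mathbf E\,d(X_0,Y).$$
The same inequality must hold conditionally on $X_0=o$ for some $o\in\Omega$. Fix such an $o$, and let $m=\max_xP^tf(x)$. Then
$$P^tf(o)\ \le\ (1-\theta)\,\mathbf E_\pi f\ =\ (1-\theta)\,\mathbf E_\pi P^tf\ \le\ (1-\theta)\,m,$$
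so that $m-P^tf(o)\ge\theta m$.

Finally, start the chain from a configuration that differs from $o$ at $D$ sites. Each of these sites remains unselected for $t$ steps with probability $(1-1/n)^t\ge\theta$. Hence $m\ge\theta D$. □

### 3.2. A variance bound

**Lemma 3.2.** *If $f$ is $1$-Lipschitz, then $\operatorname{Var}_x f(X_t)\le\frac14\,n\,e^{2\Delta s}$ for every $x\in\Omega$.*

*Proof.* Couple one step from $y$ with one step from $y'$ by selecting the same site $v$, and by using the same new spin whenever $y$ and $y'$ agree on $N[v]$. The distance increases by at most $1$, and it can increase only if $v$ is adjacent to a site where $y$ and $y'$ differ. There are at most $\Delta\,d(y,y')$ such $v$. So the expected distance after the step is at most $L\,d(y,y')$, where $L=1+\Delta/n$. By induction, $P^jf$ is $L^j$-Lipschitz.

Consider the martingale $M_k=P^{t-k}f(X_k)$, $0\le k\le t$, which runs from the constant $P^tf(x)$ to $f(X_t)$. Since $d(X_{k-1},X_k)\le1$, the variable $M_k$ lies within $L^{t-k}$ of $P^{t-k}f(X_{k-1})$. Its conditional variance given the past is therefore at most $L^{2(t-k)}$. Summing over $k$,
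$$\operatorname{Var}_xf(X_t)\ \le\ \sum_{j=0}^{t-1}L^{2j}\ \le\ \frac{L^{2t}}{L^2-1}\ \le\ \frac{n}{2\Delta}\,e^{2\Delta s},$$
and $\Delta\ge2$. □

## 4. Main result

**Theorem 4.1.** *If $t$ is even and $\delta(t)<1/4$, then $s=t/n$ satisfies $s\ge\ln(n/256)/(12\Delta)$.*

Theorem 1.1 is trivial for $n\le256$. For larger $n$ it follows by taking $t$ to be whichever of $\tau_{\rm mix}$ and $\tau_{\rm mix}+1$ is even.

For the rest of this section, assume that $\delta(t)<1/4$ and take $o$, $f$ and $D$ from Lemma 3.1. We bound $D$ from above and then from below.

### 4.1. The upper bound on $D$

Let $\sigma=\frac12\sqrt n\,e^{\Delta s}$, and let $I_x$ be the closed interval of radius $2\sigma$ centered at $P^tf(x)$. By Lemma 3.2 and Chebyshev's inequality, $\mathbf{Pr}_x(f(X_t)\in I_x)\ge3/4$ for every $x$. If $I_x$ and $I_o$ were disjoint, we would have
$$\|P^t(x,\cdot)-P^t(o,\cdot)\|\ge\tfrac34-\tfrac14>2\delta(t),$$
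contradicting the triangle inequality. Thus $P^tf(x)-P^tf(o)\le4\sigma$ for all $x$. Lemma 3.1 now gives $\theta^2D\le4\sigma$, and so
$$D\ \le\ 2\sqrt n\,e^{(\Delta+6)s}. \tag{2}$$

When there are no hard constraints, $D=n$, and (2) already proves the theorem.

### 4.2. The lower bound on $D$

In general, the feasible configurations may all lie within a bounded Hamming distance of one another. The next lemma shows that this is itself an obstacle to fast mixing.

**Lemma 4.2.** *If $\delta(t)<1/4$, then $n\le 8D\,(\Delta+1)^{2s}$.*

*Proof.* Choose $z\in\Omega$ with $d(o,z)=D$. For $y\in\Omega$, let
$$S(y)=\{u\in V:\ y(u),\ z(u),\ o(u)\text{ are not all equal}\}.$$
Then $|S(y)|\le d(o,y)+d(o,z)\le2D$. We claim that a site cannot leave this set without leaving a neighbor behind:
$$\text{if } P(y,y')>0 \text{ and } u\in S(y)\setminus S(y'), \text{ then } S(y') \text{ contains a neighbor of } u. \tag{3}$$
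Suppose not. Then $y'$, $z$ and $o$ agree on all of $N[u]$, and the step from $y$ to $y'$ changed the spin at $u$ from some $a\ne o(u)$ to $o(u)$. By reversibility, $\kappa_{y',u}(a)>0$. By locality, $\kappa_{z,u}(a)>0$ as well. So changing the spin of $z$ at $u$ from $o(u)$ to $a$ produces a feasible configuration. Its distance from $o$ is $D+1$, which is impossible. This proves (3).

Fix a site $v$ and set $\rho_v(y)=\operatorname{dist}(v,S(y))$. By nonredundancy we may start the chain from a configuration with $X_0(v)\ne o(v)$, so that $\rho_v(X_0)=0$. At time $k$, let $u$ be a site of $S(X_k)$ nearest to $v$. If the next step does not select $u$, then $u\in S(X_{k+1})$ and $\rho_v$ does not increase. If it does select $u$, which has probability $1/n$, then $\rho_v$ increases by at most $1$, by (3). Hence $\mathbf E\,\rho_v(X_t)\le t/n=s$.

By Markov's inequality, $\rho_v(X_t)\le2s$ with probability at least $1/2$. Therefore
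$$\pi\{y:\rho_v(y)\le2s\}\ \ge\ \tfrac12-\delta(t)\ >\ \tfrac14\qquad\text{for every } v\in V.$$
Summing over $v$, we find a configuration $y$ for which at least $n/4$ sites lie within distance $2s$ of $S(y)$. But $|S(y)|\le2D$, and a ball of radius $2s$ contains at most $(\Delta+1)^{2s}$ sites. So $n/4\le2D(\Delta+1)^{2s}$. □

*Proof of Theorem 4.1.* Substituting (2) into Lemma 4.2 gives
$$\frac{\sqrt n}{16}\ \le\ \exp\bigl\{\bigl(\Delta+6+2\ln(\Delta+1)\bigr)s\bigr\}\ \le\ e^{6\Delta s},$$
where we used $6\le3\Delta$ and $\ln(\Delta+1)\le\Delta$. Taking logarithms finishes the proof. □

**Remark 4.3.** Some dependence on $\Delta$ is unavoidable: Section 5.1 of [8] constructs dynamics that mix in $O(n\log n/\log\Delta)$ steps. Those examples have $D\le4$, so Lemma 4.2 gives a matching lower bound for them. We do not close the general gap between $1/\Delta$ and $1/\log\Delta$. The only loss that is linear in $\Delta$ comes from Lemma 3.2.

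## 5. Block dynamics and other variations

We finish with the other settings considered in [8]. The proof carries over with changes only to the constants.

### 5.1. Blocks and nonuniform selection

Consider a family of nonempty connected sets $B\subseteq V$, called *blocks*, each with at most $b$ sites. Write $N[B]=\bigcup_{v\in B}N[v]$. At each step the chain selects block $B$ with a fixed probability $w_B$, and it stays put with probability $1-\sum_Bw_B$. The spins on the selected block are redrawn by a rule that depends only on the spins on $N[B]$. We assume that the chain is reversible and nonredundant, and that
$$\sum_{B\ni v}w_B\ \le\ p\ \le\ \tfrac16\qquad\text{for every site } v.$$

**Theorem 5.1.** *For such a chain, if $t$ is even and $\delta(t)<1/4$, then*
$$pt\ \ge\ \frac{\ln\bigl(n/(256b)\bigr)}{14\,b\Delta}.$$

In particular, the mixing time is $\Omega(n\log n)$ when $b$ and $\Delta$ are bounded and $p=O(1/n)$.

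*Proof.* Put $s=pt$ and $\theta=(1-2p)^t\ge e^{-3s}$. Lemma 3.1 holds with the same proof, since each step selects a block containing a given site with probability at most $p$, independently of the past.

In Lemma 3.2, couple the two chains by selecting the same block $B$, and by making the same update if they agree on $N[B]$. They disagree somewhere on $N[B]$ with probability at most $(\Delta+1)p\,d(y,y')$, and the distance then grows by at most $b$. So we may take $L=1+b(\Delta+1)p$. A step changes at most $b$ spins, and it changes any at all with probability at most $\sum_Bw_B\le np$. Hence
$$\operatorname{Var}_xf(X_t)\ \le\ npb^2\sum_{j=0}^{t-1}L^{2j}\ \le\ \tfrac14\,bn\,e^{2b(\Delta+1)s},$$
and (2) becomes $D\le2\sqrt{bn}\,e^{(b(\Delta+1)+6)s}$.

In Lemma 4.2, suppose that $P(y,y')>0$ and $u\in S(y)\setminus S(y')$. By reversibility, an update of some block $B\ni u$ can take $y'$ to $y$. If $S(y')$ were disjoint from $N[B]$, the same update could be applied to $z$ and would increase its distance from $o$. So $S(y')$ meets $N[B]$, and hence contains a site within distance $b$ of $u$. It follows that $\mathbf E\,\rho_v(X_t)\le bs$, and therefore $n\le8D(\Delta+1)^{2bs}$.

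Combining the two bounds on $D$,
$$\frac1{16}\sqrt{\frac nb}\ \le\ \exp\bigl\{\bigl(b(\Delta+1)+6+2b\ln(\Delta+1)\bigr)s\bigr\}\ \le\ e^{7b\Delta s}. \qquad\square$$

### 5.2. Continuous time

Now let the blocks be updated at the rings of independent Poisson clocks, with time scaled so that the blocks containing any one site have total rate at most $1$. Let $\mathcal L$ be the generator. Suppose that at some time $T>0$ the distance to $\pi$ is less than $1/4$ from every starting configuration.

For large even $t$, the matrix $P=I+(T/t)\mathcal L$ is a chain of the kind in Section 5.1, with $p=T/t$. Since $P^t\to e^{T\mathcal L}$ as $t\to\infty$, this chain has $\delta(t)<1/4$ once $t$ is large enough. Theorem 5.1 then gives
$$T\ \ge\ \frac{\ln\bigl(n/(256b)\bigr)}{14\,b\Delta}.$$
The case $b=1$ is the continuous-time bound $\Omega(\log n)$ of [8, Theorem 4.1].
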